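# Lee classes of locally conformally balanced manifolds with a pseudoconvex shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apostolov and Dloussky proved that the Lee classes of the locally conformally symplectic forms taming a class VII surface form a point or an open interval. We extend their problem to every dimension $n$, using forms of degree $2n-2$. We solve it for all compact complex manifolds with a global spherical shell: the Lee classes of taming forms are those of locally conformally balanced metrics, and they fill an open half-line. The endpoint is the logarithm of the attraction rate of the associated contraction. For $n\ge3$, the same holds along the line dual to any connected non-separating strictly pseudoconvex hypersurface. Without such a hypersurface, connectedness survives for twisted Gauduchon metrics but fails for taming forms.

## 1. Introduction

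Let $S$ be a class VII surface, and let $\mathcal T(S)\subset H^1_{dR}(S,\mathbb R)$ be the set of Lee classes of the locally conformally symplectic (LCS) forms taming it. Apostolov and Dloussky [AD, Theorem 1.1] showed that $\mathcal T(S)$ is a point or an open interval. On Kato surfaces they showed that it is a half-line. They asked whether their explicit bound for the endpoint is sharp, and whether every class in $\mathcal T(S)$ comes from a locally conformally Kähler (LCK) metric. The recent proof of the Global Spherical Shell (GSS) Conjecture [OA, Li] implies that their list of known surfaces is complete. Our subject is the form these results take in higher dimension.

Forms of degree two cannot give a uniform answer there. Brunella's construction of LCK metrics [Br] extends to many Kato manifolds, that is, compact complex manifolds with a GSS [Ka]. However, Istrati, Otiman, Pontecorvo and Ruggiero [IOPR] found Kato manifolds with no LCK metric, and by Angella and Otiman [AO] these have no taming LCS form either. We therefore read the degree $2$ on a surface as $2n-2$.

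Let $X$ be a compact connected complex manifold of dimension $n\geq2$. For a closed $1$-form $\alpha$ put $d_\alpha=d-\alpha\wedge\cdot$, and define $d^c_\alpha$ accordingly. We consider the following sets of classes $[\alpha]\in H^1_{dR}(X,\mathbb R)$.

- $\mathcal B(X)$: some positive-definite $(n-1,n-1)$-form is $d_\alpha$-closed. These are the Lee classes of the *locally conformally balanced* metrics, $d\omega^{n-1}=\alpha\wedge\omega^{n-1}$.
- $\mathcal T(X)$: some $d_\alpha$-closed real $(2n-2)$-form has positive-definite $(n-1,n-1)$-part.
- $\mathcal G(X)$: some positive-definite $(n-1,n-1)$-form is $d_\alpha d_\alpha^c$-closed.

Then $\mathcal B\subset\mathcal T\subset\mathcal G$. For $n=2$, $\mathcal T$ is the set of [AD], and $\mathcal B$ is the set of LCK Lee classes.

For $n\ge3$, a *shell* is a smooth compact connected strictly pseudoconvex real hypersurface $\Sigma\subset X$ such that $X\setminus\Sigma$ is connected. For $n=2$, we reserve the word for the sphere of a GSS. As recalled in Section 4, a shell determines a generator $a_\Sigma$ of a line in $H^1_{dR}(X,\mathbb R)$, Poincaré dual to $\Sigma$. It also determines a contraction $F:(Y,o)\to(Y,o)$ of a normal germ. Embed $(Y,o)$ in $(\mathbb C^m,0)$, and let $c_N$ be the Lelong number of $dd^c\log|F^N|$ at $o$. When $Y$ is smooth, $c_N$ is the vanishing order of the iterate $F^N$.

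**Theorem 1.1.** *Let $X$ be a compact complex manifold with a shell $\Sigma$. Then $\lambda=\lim c_N^{1/N}$ exists in $[1,\infty)$, and for $s\in\mathbb R$ the following are equivalent:*

1. $sa_\Sigma\in\mathcal B(X)$;
2. $sa_\Sigma\in\mathcal T(X)$;
3. $s\ne0$ *and* $sa_\Sigma\in\mathcal G(X)$;
4. $s>\log\lambda$.

Kato manifolds have $b_1=1$, so for them the answer is complete.

**Corollary 1.2.** *On every Kato manifold, of any dimension,*
$$\mathcal B(X)=\mathcal T(X)=\mathcal G(X)\setminus\{0\}=(\log\lambda,\infty)\,a_\Sigma .$$
*Moreover, $\lambda>1$ if and only if $dF(o)$ is nilpotent.*

No Kähler or projectivity assumption is made on the modification defining $X$. In dimension two, $a_\Sigma$ is negative for the order used in [AD], and the corollary answers both questions above affirmatively (Section 6.1). In higher dimension, the closest results we know are the absence of strongly Gauduchon metrics on Kato manifolds [IOPR], which is the case $s=0$, and the invariance of the locally conformally balanced condition under modifications [Sh]. The rate $\lambda$ was studied for two-dimensional germs by Favre and Jonsson [FJ2].

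It is natural to ask whether connectedness holds with no shell at all. The next two results settle this for each of the three sets.

**Theorem 1.3.** *Let $X$ be any compact complex manifold, let $0\ne a\in H^1_{dR}(X,\mathbb R)$, and let $f$ be a primitive, on the universal cover, of a representative of $a$. Then $\{s>0: sa\in\mathcal G(X)\}$ is an open interval (possibly empty) or a point. It is the point $s$ exactly when $e^{sf}v$ is pluriharmonic for some smooth positive function $v$ on $X$.*

**Theorem 1.4.** *There is a compact complex fourfold with $b_1=1$ on which $\mathcal B$ and $\mathcal T$ both meet an open ray in the complement of one point.*

On class VII surfaces whose minimal model has $b_2>0$, one has $\mathcal T=\mathcal G\setminus\{0\}$ by [AD, Proposition 3.3]. Thus Theorem 1.3 extends the interval statement of [AD] to all compact complex manifolds. When $b_1(X)>1$, Theorem 1.1 describes only the line $\mathbb Ra_\Sigma$; we do not determine the other classes.

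As in [AD], we argue by duality with positive currents. The currents obstructing a balanced metric are only $dd^c$-closed, so they have no plurisubharmonic (PSH) potentials. The main new tool is Proposition 3.3, which bounds the mass of their pull-back by a holomorphic map *linearly* in the $L^1$ norm of the logarithm of the Jacobian. Linearity is what gives the exact endpoint.

Section 2 collects the facts on currents and proves Theorem 1.3. Section 3 contains the pull-back estimate, and Section 4 studies the contraction. Theorem 1.1 is proved in Section 5. Section 6 gives examples and proves Theorem 1.4.

## 2. Twisted differentials and currents

We normalize $dd^c=\frac i\pi\partial\bar\partial$. We write $B_r\subset\mathbb C^n$ and $\Delta_r\subset\mathbb C$ for balls and discs, $\beta$ for the Euclidean Kähler form, and $\|T\|_A$ for the mass of $T$ on $A$.

Let $\hat X\to X$ be a connected infinite cyclic cover with generator $\gamma$. Choose $f$ with $f\circ\gamma=f+1$, and put $\alpha=df$ and $a=[\alpha]$. A form or current $\Theta$ on $\hat X$ has *weight* $s$ if $\gamma^*\Theta=e^{-s}\Theta$. Multiplication by $e^{-sf}$ identifies forms on $X$ with forms of weight $s$, and turns $d_{s\alpha}$ into $d$. Currents of weight $-s$ are dual to forms of weight $s$.

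**Lemma 2.1.** *If $sa\notin\mathcal B(X)$, there is a non-zero positive $(1,1)$-current $T=\partial\bar S+\bar\partial S$ of weight $-s$, where $S$ is a $(1,0)$-current on $\hat X$.*

*Proof.* This is the argument of Michelsohn [Mi]. Hahn–Banach gives a non-zero positive $T$ of weight $-s$ annihilating all closed $(n-1,n-1)$-forms of weight $s$. In particular $dd^cT=0$. The twisted Aeppli class of $T$ vanishes, by its duality with twisted Bott–Chern cohomology [AD, Lemma 2.1]. ∎

Let $\Theta$ be a $dd^c$-closed current of bidimension $(1,1)$ on $\hat X$. Let $\chi$ be smooth, equal to $1$ for $f\gg0$ and to $0$ for $f\ll0$. The *flux* $\int\Theta\wedge dd^c\chi$ does not depend on $\chi$.

**Lemma 2.2.** *The flux vanishes if $\Theta$ has non-zero weight, or if it is the $(n-1,n-1)$-part of a closed form.*

*Proof.* In the first case, replacing $\chi$ by $\chi\circ\gamma$ multiplies the flux by a constant different from $1$. In the second, apply Stokes' theorem to the compactly supported form $d^c\chi$. ∎

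We use three known facts about a positive $dd^c$-closed $(1,1)$-current $T$ in dimension $n\ge2$.

- **(P1)** [Sk2] Its Lelong numbers $\nu(T,x)$ exist and are locally bounded.
- **(P2)** [Ba] It has no mass on analytic sets of codimension at least two. If $D$ is an irreducible hypersurface, then $\mathbf 1_DT=g[D]$, where $g\geq0$ is PSH on the regular part of $D$.
- **(P3)** [AB] If $T$ is given on a punctured ball, it has finite mass near the centre, and its trivial extension satisfies $dd^cT\le0$.

**Proof of Theorem 1.3.** We use principal eigenvalues, as [AD16] does for surfaces. Fix a volume form $dV$. For a positive-definite $(n-1,n-1)$-form $\Omega$ on $X$, consider the elliptic operator
$$L_{\Omega,s}v=e^{-sf}dd^c(e^{sf}v)\wedge\Omega/dV .$$
Its principal eigenvalue $\Lambda_\Omega(s)$ is continuous in $(\Omega,s)$. Both the operator and its adjoint $w\mapsto e^{sf}dd^c(e^{-sf}w\Omega)/dV$ have positive eigenfunctions for this eigenvalue. Pairing with these shows two things. First, $sa\in\mathcal G(X)$ if and only if $\Lambda_\Omega(s)=0$ for some $\Omega$. Second, if $v>0$ and $L_{\Omega,s}v-cv$ has a constant sign and is not identically zero, then $\Lambda_\Omega(s)-c$ has that sign strictly.

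Let $v_0,v_1$ be positive eigenfunctions for $s_0\neq s_1$. Put $u_i=e^{s_if}v_i$, $u=u_0^{1-t}u_1^t$ and $\varphi=\log(u_0/u_1)$. Then
$$\frac{dd^cu}{u}=(1-t)\frac{dd^cu_0}{u_0}+t\frac{dd^cu_1}{u_1}-t(1-t)\,d\varphi\wedge d^c\varphi .$$
Since $a\ne0$, we have $d\varphi\not\equiv0$. Hence $\Lambda_\Omega$ is strictly convex. Also $\Lambda_\Omega(0)=0$.

Suppose $0<s_0<s<s_1$ and $\Lambda_{\Omega_i}(s_i)=0$. Then $\Lambda_{\Omega_0}(s)>0>\Lambda_{\Omega_1}(s)$, so $\Lambda_\Omega(s)=0$ for some $\Omega$ on the segment from $\Omega_0$ to $\Omega_1$. Our set is therefore an interval.

Now let $s>0$ and $\Lambda_\Omega(s)=0$, with positive eigenfunction $v$, and put $u=e^{sf}v$. If $dd^cu=0$, then $\Lambda_{\Omega'}(s)=0$ for every $\Omega'$, and strict convexity excludes any other positive zero. Otherwise choose a real $(n-1,n-1)$-form $\Xi$ on $X$ with $\Xi\wedge dd^cu\ge0$ and not identically zero. For small $\varepsilon>0$,
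$$\Lambda_{\Omega+\varepsilon\Xi}(s)>0>\Lambda_{\Omega-\varepsilon\Xi}(s).$$
These inequalities persist near $s$, so $s$ is an interior point. ∎

## 3. Pull-backs of positive $dd^c$-closed forms

Constants in this section depend only on $n$. We start with a Chern–Levine–Nirenberg inequality of the kind used by Dinh and Sibony [DS].

**Lemma 3.1.** *Let $\Theta$ be a smooth positive $dd^c$-closed form of bidimension $(1,1)$, and let $u$ be smooth and PSH, with oscillation at most $M$. Let $\chi$ be smooth with compact support. Suppose that $dd^c(-\chi^2)$ and $d\chi\wedge d^c\chi$ are at most $\varpi$, for a non-negative $(1,1)$-form $\varpi$. Then*
$$\int\chi^2dd^cu\wedge\Theta\le18M\int\varpi\wedge\Theta .$$

*Proof.* We may assume $M=1$ and $0\le u\le1$. The function $w=(1+u)^2$ satisfies $dd^cw\ge2dd^cu+2du\wedge d^cu$. Expand $\int dd^c(\chi^2w)\wedge\Theta=0$. By Cauchy–Schwarz, the cross term is bounded in absolute value by $\int(2\chi^2du\wedge d^cu+32\,d\chi\wedge d^c\chi)\wedge\Theta$. Since $w\le4$, the claim follows. ∎

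Let $\widetilde{\max}(a,b)$ be a regularized maximum. It is smooth, convex and non-decreasing in each variable, commutes with adding a constant to both variables, and equals $\max(a,b)$ when $|a-b|\ge1$. Then
$$\rho=\big(dd^c\widetilde{\max}(\log|y|,-1)\big)^n$$
is a smooth probability measure supported in $\overline B_1$.

**Lemma 3.2.** *Let $T$ be a smooth positive $dd^c$-closed $(1,1)$-form on $B_1$. Let $\varphi:\Delta_4\to B_{1/4}$ and $\vartheta:\Delta_4\to\Delta_{1/8}$ be holomorphic, with $M=1+\int_{\Delta_4}|\log|\vartheta||<\infty$. Then*
$$\int d\rho(y)\int_{\Delta_1}(\varphi+\vartheta y)^*T\le CM\|T\|_{B_1}.$$

*Proof.* On $\Delta_3$ we have $\log|\vartheta|=H+\sum\log|\zeta-a_i|$. There are at most $CM$ zeros $a_i$, and the harmonic function $H$ satisfies $|H|\le CM$ on $\Delta_2$. Averaging $\sum\log|r-|a_i||$ over $r\in[1,2]$, we find $r\in[1,2]$ and $4\le k_0\le CM$ such that $\log|\vartheta|>1-k_0$ on $|\zeta|=r$.

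On $\Delta_3\times B_{1/2}$, with coordinates $(\zeta,x)$, let $R$ be the pull-back of $T$ by $\varphi(\zeta)+x$. For $k\ge k_0$ put
$$u_k=\widetilde{\max}\big(\log|x|,\ \widetilde{\max}(\log|\vartheta|,-k)-1\big).$$
This function is smooth and PSH, takes values in $[-k-1,0]$, and equals $\log|x|$ for $|x|\ge1/8$.

Where $\log|\vartheta|>1-k$, the form $(dd^cu_k)^n$ is the pull-back of $\rho$ by $y=x/\vartheta$. By Fubini's theorem, the integral in the statement is thus at most
$$\sup_k\int_{\Delta_r\times B_{1/2}}R\wedge(dd^cu_k)^n .$$
The restriction of $u_k-u_{k_0}$ to $\Delta_r\times B_{1/2}$ has compact support, and $dd^cR=0$. So these integrals do not depend on $k$.

Put $u=u_{k_0}$. Apply Lemma 3.1 to $\Theta=R\wedge(dd^cu)^{n-1}$ and a product cut-off equal to $1$ on $\Delta_2\times B_{1/4}$. We can take
$$\varpi=C\big(i\,d\zeta\wedge d\bar\zeta+\mathbf 1_{|x|\ge1/4}\,\beta_x\big).$$
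It remains to show that $\int\varpi\wedge\Theta\le C\|T\|_{B_1}$.

For $|x|\ge1/4$, both $dd^cu$ and $\varphi'$ are bounded, so the second term of $\varpi$ contributes at most $C\|T\|_{B_1}$. The first term contributes, up to a constant, the integral over $\zeta\in\Delta_3$ of
$$\int_{B_{1/2}}T(\varphi(\zeta)+x)\wedge\big(dd^c_xu(\zeta,x)\big)^{n-1}.$$
By Stokes' theorem, we may replace $u(\zeta,\cdot)$ here by a fixed smooth function equal to $\log|x|$ for $|x|\ge1/8$. This gives the required bound. ∎

**Proposition 3.3.** *Let $\Phi:B_8\to B_{1/4}$ be holomorphic, with Jacobian determinant $J\not\equiv0$. Every smooth positive $dd^c$-closed $(1,1)$-form $T$ on $B_1$ satisfies*
$$\|\Phi^*T\|_{B_{1/2}}\le C\Big(1+\int_{B_5}|\log|J||\Big)\|T\|_{B_1}.$$

*Proof.* We use the device behind Tougeron's implicit function theorem [To]. For $z\in B_6$ and small $\eta$, Taylor's formula gives
$$\Phi(z+J\eta)=\Phi(z)+J\,d\Phi(\eta)+J^2G(z,\eta),$$
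where $G$ is holomorphic and $|G|\le C|\eta|^2$. Let $A$ be the adjugate matrix of $d\Phi$. For a small $\varepsilon=\varepsilon(n)$ and $|y|\le1$, the equation
$$\xi+G(z,A\xi)=\varepsilon y$$
has a holomorphic solution $\xi=O(\varepsilon)$ on $B_6$. The map $g_y(z)=z+JA\xi$ then satisfies
$$\Phi\circ g_y=\Phi+\varepsilon J^2y .$$

For small $\varepsilon$, we have $|\varepsilon J^2|<1/8$ on $B_6$, and $g_y$ is $C^1$-close to the identity on $B_2$. Hence, for every $|y|\le1$,
$$\|\Phi^*T\|_{B_{1/2}}\le C\|(\Phi+\varepsilon J^2y)^*T\|_{B_1}.$$
Integrate against $\rho$. The mass on the right is bounded by integrals over the unit discs parallel to the coordinate axes. Apply Lemma 3.2 to the concentric discs of radius $4$, with $\vartheta=\varepsilon J^2$, and integrate over the discs. ∎

## 4. The contraction associated with a shell

### 4.1. The cyclic cover

We recall Kato's construction [Ka], allowing a singular filling. The shell $\Sigma$ bounds a strictly pseudoconvex domain $Y$ in a normal Stein space, compatibly with the complex structure near $\Sigma$. For $n\ge3$ this is Rossi's theorem [Ro]; for $n=2$, $Y$ is a ball.

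Cut $X$ along $\Sigma$ to obtain $W$, and fill the concave boundary of $W$ with $Y$. The resulting space $Z_1$ is strictly pseudoconvex and has the same boundary collar as $Y$. By Hartogs' theorem its Remmert reduction is $Y$. We obtain a proper modification $\pi_1:Z_1\to Y$, which is an isomorphism over the complement of a finite set $P$.

The restriction $F$ of $\pi_1$ to $\overline Y\subset Z_1$ is holomorphic near $\overline Y$, and $F(\overline Y)\subset Y$. By Montel's theorem and the open mapping theorem, $F^*$ contracts the oscillation of bounded holomorphic functions by a fixed factor. So $F^N$ converges uniformly to a fixed point $o$. Enlarge $P$ to contain $o$ and $\operatorname{Sing}Y$, and put
$$Q=\bigcup_{j\ge0}F^j(P).$$
This is a countable compact set which can accumulate only at $o$.

Write the cyclic cover as $\hat X=\bigcup_{j\in\mathbb Z}W_j$, where $W_{j+1}=\gamma W_j$ is attached to the concave boundary of $W_j$. We let $a_\Sigma$ be the class $a$ of Section 2 for this generator $\gamma$, and we call $j\to+\infty$ the *concave end*. Let $X^-$ be the interior of $\bigcup_{j\ge0}W_j$.

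Filling $W_0\cup\dots\cup W_{k-1}$ with $Y$ gives a normal space $Z_k$. Iterating $\pi_1$ gives a proper modification $\pi_k:Z_k\to Y$, which restricts to $F^k$ on $Y\subset Z_k$. The maps $\pi_k$ agree on the $W_j$ and define
$$p:X^-\to Y,\qquad p\circ\gamma=F\circ p .$$
The map $p$ is proper over $Y\setminus\{o\}$, biholomorphic over $Y\setminus Q$, and tends to $o$ at the concave end. Likewise $p=\pi_k\circ p_k$, where $p_k:X^-\to Z_k$ is biholomorphic over the complement of the copy of $Q$ in $Y\subset Z_k$.

The set
$$\mathcal E=\bigcup_{N\geq0}\gamma^{-N}p^{-1}(Q)$$
is a $\gamma$-invariant countable union of closed analytic subsets of $\hat X$. We call the irreducible hypersurfaces occurring in it *exceptional*. We do not assume that they are compact or locally finite in number.

Embed a neighbourhood of $\overline Y$ in $\mathbb C^m$, with $o=0$ and $|y|\le e^{-1}$ on $\overline Y$. In generic linear coordinates, each of the finitely many coordinate projections $q$ to $\mathbb C^n$ satisfies $|q(y)|\asymp|y|$ on $Y$ near $o$. After rescaling, it is a finite proper map $q:V\to B_2$ on a neighbourhood $V\Subset Y$ of $o$, with $V\cap P=q^{-1}(0)=\{o\}$. At each smooth point of $Y$, at least one of the projections is a local biholomorphism. We put
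$$h=q\circ p,\qquad\Psi_N=F^N\circ p,\qquad\Phi_N=q\circ\Psi_N=h\circ\gamma^N .$$

### 4.2. The attraction rate

Choose finitely many relatively compact charts $B_8$ in $X^-$ whose balls $B_{1/2}$ cover $W_1$. For one projection $q$, let $K=h^{-1}\{1/2\le|z|\le3/2\}$, a compact set. Fix an open set $U\Subset X^-$ containing $K$ and the charts, and a smooth volume form $dx$. Define
$$m_N=-\int_U\log|\Psi_N|\,dx,\qquad S_N=\sum_{j\le N}m_j,\qquad b_N=\|dd^c\log|\Psi_N|\|_K .$$
Note that $m_N\ge\operatorname{vol}U$. Below, $\lesssim$ hides constants independent of $N$, and $|J\Phi_N|$ is the Jacobian with respect to $dx$.

**Lemma 4.1.** *For each projection $q$ and large $N$, we have $\int_U|\log|J\Phi_N||\,dx\lesssim S_N$.*

*Proof.* Let $dV$ be the Euclidean volume form on $\operatorname{Reg}Y$, and let $\mu$ be a resolution of singularities of a neighbourhood of $\overline Y$. The density of $(F\circ\mu)^*dV$ is locally a sum of squared moduli of holomorphic functions, whose common zeros lie in $(F\circ\mu)^{-1}(P)$. The density of $\mu^*dV$ is bounded. The Nullstellensatz therefore gives an exponent $\kappa$ with
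$$F^*dV/dV\gtrsim\operatorname{dist}(F,P)^\kappa\quad\text{on }\operatorname{Reg}\overline Y .$$

Put $j_N=\Psi_N^*dV/dx$. It is uniformly bounded on $U$, by the Cauchy estimates. For large $i$ we have $\operatorname{dist}(\Psi_i,P)=|\Psi_i|$ on $U$. The chain rule thus gives $\int_U|\log j_N|\lesssim S_N$.

Let $g$ be the density, with respect to $dV$, of the pull-back of Lebesgue measure by $q$. It is bounded, and $g\circ\mu\gtrsim|J(q\circ\mu)|^2$. So $g^{-\varepsilon}$ is $dV$-integrable near $o$ for some $\varepsilon>0$. Since $\Psi_N$ is injective off a null set,
$$\int_U(g\circ\Psi_N)^{-\varepsilon}j_N\,dx\lesssim1 .$$
Using $\log t\le t$, we get $-\int_U\log(g\circ\Psi_N)\lesssim S_N$. Finally, $|J\Phi_N|^2=(g\circ\Psi_N)j_N$. ∎

The next proof compares volumes by means of Skoda's integrability theorem, a method familiar in complex dynamics (see [FJ1]).

**Proposition 4.2.** *The number $\lambda=\limsup m_N^{1/N}$ is finite, and*
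$$\lambda^N\lesssim c_N\lesssim b_N\lesssim m_N .$$
*In particular $c_N^{1/N}\to\lambda$, and $e^{-sN}S_N\to0$ whenever $s>\log\lambda$.*

*Proof.* Let $w_k=q_*\log|F^k|$ be the sum of $\log|F^k|$ over the fibres of $q$. It is PSH on $B_2$. Since $|q|\asymp|y|$, the comparison theorem for Lelong numbers [De, Ch. III, §7] gives $\nu(w_k,0)=c_k$. Also $c_k\ge1$, because $|F^k(y)|=O(|y|)$.

Let $\chi$ be supported in $B_{3/2}$ and equal to $1$ on $B_{1/2}$. The identity
$$\int dd^cw_N\wedge dd^c(\chi|z|^2)\wedge\beta^{n-2}=0$$
bounds the mass of $dd^cw_N$ on $B_{1/2}$, and hence $c_N$, by its mass on $\{1/2\le|z|\le3/2\}$. There $dd^cw_N=h_*dd^c\log|\Psi_N|$, so $c_N\lesssim b_N$. The bound $b_N\lesssim m_N$ follows by integration by parts.

Fix $k$. By Skoda's theorem [Sk1], $e^{-w_k/c_k}$ is integrable near $0$. The maps $\Phi_N$ tend uniformly to $0$, and off a null set they are at most $(\deg q)$-to-one. So for large $N$,
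$$\int_Ue^{-w_k\circ\Phi_N/c_k}|J\Phi_N|^2dx\le C_k .$$
Now use $\log t\le t$, Lemma 4.1, and $w_k\circ q\le\log|F^k|$. Since $S_N\to\infty$, we obtain
$$m_{N+k}\le C\,c_kS_N\qquad(N\ge N_k),\tag{4.1}$$
with $C$ *independent of $k$*. Taking $k=1$ shows that $\lambda<\infty$.

If $\lambda=1$, the remaining inequality follows from $c_k\ge1$. Otherwise let $1/\lambda<t<1$. By (4.1), the partial sums $\Pi_L=\sum_{N\le L}m_Nt^N$ satisfy
$$\Pi_L\le C'_k+\frac{Cc_kt^k}{1-t}\,\Pi_L .$$
They are unbounded, so $Cc_kt^k\ge1-t$. Letting $t\to1/\lambda$ gives $c_k\gtrsim\lambda^k$. ∎

## 5. Positive currents and Lee classes

**Proposition 5.1.** *Let $\Omega$ be a positive-definite $dd^c$-closed $(n-1,n-1)$-form of weight $s$ with zero flux. Then $s>\log\lambda$.*

*Proof.* Take $0\le\chi\le1$ supported in $X^-$ and equal to $1$ on $\bigcup_{j\ge1}W_j$. Put $u_A=\max(\log|p|,-A)$. The function $\chi(u_A+A)$ has compact support, so
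$$\int\chi\,dd^cu_A\wedge\Omega=-\int(2d\chi\wedge d^cu_A+u_Add^c\chi)\wedge\Omega-A\int dd^c\chi\wedge\Omega .$$
The last term is zero. The preceding one is the integral of $u_A$ against a fixed compactly supported smooth form, so it stays bounded as $A\to\infty$. Hence $\int\chi\,dd^c\log|p|\wedge\Omega<\infty$.

The sets $\gamma^NK$ have bounded overlap, and $\gamma^NK$ contributes at least a constant times $e^{-sN}b_N$ to this integral. Proposition 4.2 gives $\sum e^{-sN}\lambda^N<\infty$. ∎

For the converse, we first describe all the positive $dd^c$-closed currents of the relevant weight.

**Proposition 5.2.** *Let $s>\log\lambda$. Every positive $dd^c$-closed $(1,1)$-current $T$ of weight $-s$ is a sum $\sum t_D[D]$ over exceptional hypersurfaces, with constants $t_D\geq0$. In particular, $T$ is closed.*

*Proof.* **Step 1: projection to a ball.** The map $h$ is proper over $B_2\setminus\{0\}$, so $T'=h_*T$ is positive and $dd^c$-closed there. By (P3) it extends across $0$, and $-dd^cT'$ is then a closed positive current of bidimension $(n-2,n-2)$ supported at $0$. For $n\ge3$, such a current is zero. For $n=2$, its mass is up to sign the flux of $T$, which is zero by Lemma 2.2.

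Thus the convolutions $T'_\varepsilon$ are positive and $dd^c$-closed on $B_1$, with bounded mass. Proposition 3.3 and Lemma 4.1 give, in each chart and for large $N$,
$$\|\Phi_N^*T'_\varepsilon\|_{B_{1/2}}\lesssim S_N\quad\text{uniformly in }\varepsilon.\tag{5.1}$$

**Step 2: $T$ is carried by $\mathcal E$.** On the open set where $\Phi_N\ne0$ and $J\Phi_N\ne0$, we have
$$e^{sN}T=(\gamma^N)^*T\le\Phi_N^*T'=\lim_{\varepsilon\to0}\Phi_N^*T'_\varepsilon .$$
For each large $N$, these open sets cover $W_1\setminus\mathcal E$ as $q$ runs through the coordinate projections. By (5.1),
$$\|T\|_{W_1\setminus\mathcal E}\lesssim e^{-sN}S_N\longrightarrow0 .$$
So $T$ is carried by $\mathcal E$. By (P2), $T=\sum g_D[D]$, with $g_D$ PSH on $\operatorname{Reg}D$.

**Step 3: the densities are bounded.** By (P1), $g_D$ is locally bounded on $D$. An exceptional hypersurface can be non-compact only towards the concave end. Translate $D$ by a power of $\gamma$ so that $D\not\subset X^-$; this multiplies $g_D$ by a constant. Then $p$ contracts no component of $D\cap X^-$. Consequently $g_D(x)\le\nu(T',h(x))$ at almost every point of $D$ near the concave end. By (P1) applied to $T'$, the function $g_D$ is bounded.

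**Step 4: the densities are constant.** Now translate $D$ so that $p(D)$ is a point. Choose $k$ such that $D$ meets the interior of $W_0\cup\dots\cup W_{k-1}$. Then $p_k$ identifies $D\setminus p_k^{-1}(Q)$ with $\overline D\setminus Q$, where $\overline D\subset Z_k$ is a compact irreducible component of a fibre of $\pi_k$. On a resolution of $\overline D$, the function $g_D$ is bounded and PSH outside a closed pluripolar set. It therefore extends as a PSH function, and is constant. ∎

Non-zero sums of this kind do exist, for instance on a blown-up Hopf surface. To exclude them we use the exactness provided by Lemma 2.1.

**Proposition 5.3.** *If the current $T$ of Proposition 5.2 has the form $\partial\bar S+\bar\partial S$, then $T=0$.*

*Proof.* Since $T$ is closed, $\sigma=\partial S$ is a closed holomorphic $2$-form on $\hat X$, and
$$T+\sigma+\bar\sigma=d(S+\bar S).\tag{5.2}$$
Fix a projection $q$. The current $T'$ is now a countable effective sum of hypersurfaces of $B_2$, so $T'=dd^cv$ with $v$ PSH. We claim that
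$$T\le dd^c(v\circ h)\quad\text{on }p^{-1}(V).\tag{5.3}$$

Granting this, we have $e^{sN}T\le dd^c(v\circ\Phi_N)=\lim\Phi_N^*T'_\varepsilon$ on the whole of each chart. Then (5.1) gives $\|T\|_{W_1}\lesssim e^{-sN}S_N\to0$, so $T=0$.

Along hypersurfaces not contracted by $p$, (5.3) is the inequality $D\le q^*q_*D$ for effective divisors. It remains to treat a hypersurface $D$ contracted to a point of $V$. Choose $k$ and $\overline D\subset Z_k$ as in Step 4.

*A numerically trivial model of $T$.* By Hironaka's theorems, there is a composition of blow-ups $\mu:\tilde V\to V$, with $\tilde V$ smooth, which factors through a map $\tau:\tilde V\to\pi_k^{-1}(V)$. We can take it to be an isomorphism outside a finite subset of $V$ containing $o$, whose preimage is a divisor $E=\bigcup E_j$. There is a divisor $H=\sum h_jE_j$ with all $h_j>0$ and $-H$ relatively ample.

Let $A\subset\pi_k^{-1}(V)$ consist of the point $o\in Y\subset Z_k$ and the points over which $\tau$ is not an isomorphism. By normality, $A$ has codimension at least two. The set $O=\pi_k^{-1}(V)\setminus(A\cup Q)$ is identified with an open subset of both $\hat X$ and $\tilde V$.

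Let $\overline T$ be the trivial extension of $T|_O$ to $\tilde V$. It is a countable effective sum of hypersurfaces. Its mass is locally finite, because outside $E$ it is dominated by $dd^c(v\circ q\circ\mu)$.

The form $\sigma$ also extends holomorphically to $\tilde V$. Indeed, it defines a form on $V\setminus Q$, which extends across smooth points by Hartogs' theorem. If $o$ is singular, then $n\ge3$. In that case we use [SvS, Theorem 1.3 and Corollary 1.4]: near an isolated singularity of dimension $n$, holomorphic forms of degree at most $n-2$, and closed holomorphic forms of degree $n-1$, extend to a resolution.

By (5.2), the class of $\overline T+\sigma+\bar\sigma$ in $H^2(\tilde V,\mathbb R)$ vanishes on $O$. The set $O$ is obtained from $\tilde V\setminus\tau^{-1}(A)$ by deleting a closed discrete set, so the class vanishes on $\tilde V\setminus\tau^{-1}(A)$ as well. It is therefore the class of a real divisor $G$ supported in $\tau^{-1}(A)\subset E$.

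Holomorphic $2$-forms vanish on curves. Hence $\tilde T=\overline T-G$ has degree zero on every compact curve. Its coefficient along the strict transform of $\overline D$ is $t_D$, since $\overline D\not\subset A$.

*Comparison.* We finish with the usual proof of the negativity lemma. The current
$$R=dd^c(v\circ q\circ\mu)-\tilde T$$
has degree zero on compact curves. It is the sum of a divisor $\sum r_jE_j$ and a countable effective sum of hypersurfaces not contained in $E$.

Suppose that $t=\max_j(-r_j/h_j)$ is positive, and attained at $j$. Then $R+tH$ is effective and does not contain $E_j$. Take an irreducible curve $\Gamma$ in the projective variety $E_j$, passing through a point that lies on no component of $R+tH$. Then
$$0\le(R+tH)\cdot\Gamma=tH\cdot\Gamma<0,$$
a contradiction. Thus $R\ge0$, which proves (5.3) along $D$. ∎

**Proof of Theorem 1.1.** The limit $\lambda$ exists by Proposition 4.2. The implication (1)⇒(2) is immediate. Assume (2). The $(n-1,n-1)$-part of the taming form has zero flux by Lemma 2.2, so $s>\log\lambda\geq0$ by Proposition 5.1. As $\mathcal T\subset\mathcal G$, this gives (3). The same two statements give (3)⇒(4). Finally, (4)⇒(1) follows from Lemma 2.1 and Proposition 5.3. ∎

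**Proof of Corollary 1.2.** A Kato manifold has fundamental group $\mathbb Z$ [Ka], and $Y$ is a ball. If $dF(o)$ is not nilpotent, then $c_N=1$ for all $N$. If it is nilpotent, then $c_n\ge2$. Since $c_{j+k}\ge c_jc_k$, this gives $\lambda\ge2^{1/n}$. ∎

## 6. Examples

### 6.1. Kato surfaces and toric Kato manifolds

We use the normal forms recalled in [AD].

- For an Enoki surface, the second component of $F$ is $tz_2$ with $t\neq0$. So $\lambda=1$.
- For an intermediate Kato surface, the second component is $z_2^k$, and the first is divisible by $z_2$. So $k^{N-1}\le c_N\le k^N$ and $\lambda=k$.
- For an Inoue–Hirzebruch surface, $F$ is monomial, and $\lambda$ is the Perron eigenvalue of its matrix.

Blowing up points does not change $\lambda$. The bounds in [AD, Section 4.3] are therefore the exact endpoints, and every class in $\mathcal T(S)$ is an LCK Lee class on these surfaces. Together with [AD, Theorem 1.3] and the GSS theorem [OA, Li], this determines $\mathcal T(S)$ for every class VII surface. This last statement is our only use of the GSS theorem.

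In any dimension, a toric Kato manifold [IOPR] has a monomial germ with matrix $A\in GL(n,\mathbb Z)$, and $c_N$ is the least row sum of $A^N$. If $A$ has positive entries, $\lambda$ is again its Perron eigenvalue.

Theorem 1.1 also constrains forms of degree two. If a taming LCS form $\omega$ has Lee class $sa_\Sigma$, then $\omega^{n-1}$ shows that $(n-1)s>\log\lambda$.

### 6.2. Proof of Theorem 1.4

Let $S$ be the blow-up at one point of the Hopf surface defined by $\gamma(z)=z/4$. Its cyclic cover $\hat S$ contains exceptional curves $E_j=\gamma^jE_0$. Let
$$A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad\text{with eigenvalues }\delta^{\pm1},\quad 1<\delta=\tfrac{3+\sqrt5}2<4 .$$

The pair of divisors $D=\sum_j(A^je_1)E_j$ satisfies $\gamma^*D=AD$. It defines a principal $(\mathbb C^*)^2$-bundle over $\hat S$, with meromorphic fibre coordinates $t=(t_1,t_2)$ of divisor $D$. The map $(z,t)\mapsto(\gamma z,t^A)$ extends to an automorphism of this bundle, again denoted $\gamma$. Dividing the fibres by $2^{\mathbb Z}\times2^{\mathbb Z}$ gives a manifold $\hat X$, and $X=\hat X/\langle\gamma\rangle$ is a compact fourfold. It is a torus bundle over $S$ with monodromy $A\oplus A$, so $b_1(X)=1$. We show that, for $s>0$, the class $sa$ lies in $\mathcal B(X)$ if $s\ne\log\delta$, and does not lie in $\mathcal T(X)$ if $s=\log\delta$.

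Let $\xi_\pm$ be the eigenvectors of $A$ with first entry $1$, and put $\theta_\pm=\xi_\pm\cdot(dt_1/t_1,dt_2/t_2)$. Then $\gamma^*\theta_\pm=\delta^{\pm1}\theta_\pm$, and $\theta_\pm$ has residue $\delta^{\pm j}$ along the preimage $\hat E_j$ of $E_j$. Thus
$$d\operatorname{Im}\theta_+=2\pi\sum_j\delta^j[\hat E_j]$$
is a non-zero positive current of weight $-\log\delta$, with a primitive of the same weight. It pairs to zero with closed forms of weight $\log\delta$. Hence $(\log\delta)a\notin\mathcal T(X)$.

Now let $s>0$ and $s\ne\log\delta$. Let $\psi$ be a cut-off of $\log|z-x_0|^2$ supported near $E_0$, where $x_0$ is the blown-up point. The forms
$$\phi_\pm=\theta_\pm-\partial\sum_j\delta^{\pm j}\psi\circ\gamma^{-j}$$
are smooth $(1,0)$-forms, and together with the covectors of the base they span all $(1,0)$-covectors. They satisfy $\gamma^*\phi_\pm=\delta^{\pm1}\phi_\pm$ and $d\phi_\pm=i\kappa_\pm$, for real $(1,1)$-forms $\kappa_\pm$ on $\hat S$. With $v_\pm=i\phi_\pm\wedge\bar\phi_\pm$, we get
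$$dv_\pm=-\kappa_\pm\wedge(\phi_\pm+\bar\phi_\pm).$$

By Corollary 1.2, $\hat S$ has a Kähler form $\omega$ of weight $s$. We next solve $\partial\eta_\pm=\omega\wedge\kappa_\pm$ on $\hat S$, with $(1,2)$-forms $\eta_\pm$ of the same weight as the right-hand side. By Serre duality, the obstructions come from holomorphic functions $g$ with $\gamma^*g=e^s\delta^{\mp1}g$. The only eigenvalues of $\gamma^*$ on $\mathcal O(\hat S)$ are $1,4^{-1},4^{-2},\dots$. Since $e^s\delta^{\mp1}>1/4$ and $e^s\delta^{\mp1}\ne1$, there is no obstruction.

Choose positive volume forms $\Upsilon_\pm$ on $\hat S$ such that $\Upsilon_\pm\wedge v_\mp$ have weight $s$, and set
$$\Omega=\omega\wedge v_+\wedge v_-+2\operatorname{Re}\big(\eta_+\wedge\phi_+\wedge v_-+\eta_-\wedge\phi_-\wedge v_+\big)+L\big(\Upsilon_+\wedge v_-+\Upsilon_-\wedge v_+\big).$$
This is a real $(3,3)$-form of weight $s$. It is closed, because forms of degree greater than four on $\hat S$ vanish.

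Regard $\Omega$ as a Hermitian form on $(1,0)$-covectors. The first term is positive on the covectors of the base. The last term is positive on $\phi_+$ and $\phi_-$. The middle term only pairs these two blocks with each other. So $\Omega$ is positive-definite for large $L$, and $sa\in\mathcal B(X)$. ∎
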